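\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\AE{\textsf{AE}}
\def\drop{\textsf{drop}}
\def\inv{^{-1}}
\def\hG{\widehat\Gamma}
\def\hth{\hat\theta}

\begin{document}

\title{Counting algebraic extensions in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miasnikov, Ventura and Weil showed that the algebraic extensions of a
finitely generated subgroup of a free group form the least finite family
for which Takahasi's theorem holds. We determine how large this family
can be. In every ambient rank $r\ge2$, we give an asymptotic formula for
the maximum number of algebraic extensions of a subgroup whose Stallings
graph has at most $n$ vertices. It is a generalized Bell number times an
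explicit power of $n$, and its logarithm is asymptotic to
$\frac{2r-3}{2r-1}\,n\log n$. We also estimate the maximum in terms of the
length of the generators, and we prove that algebraic extensions cannot
be listed in output-polynomial time unless $\mathsf{P}=\mathsf{NP}$.
\end{abstract}

\section{Introduction}

A finitely generated subgroup $H$ of a free group $F$ usually lies in
infinitely many other subgroups. Takahasi \cite{T} discovered that
finitely many of them account for all the others: every extension of $H$
has one of them as a free factor. Graphical versions of this result, in
the language of Stallings \cite{St}, were given in \cite{V,MSW,KM}.
Miasnikov, Ventura and Weil \cite[Propositions 3.7 and 3.9]{MVW} then
proved that there is a least such family, and that it is computable. It
is the set $\AE(H)$ of \emph{algebraic extensions} of $H$, that is, of the
subgroups $K\ge H$ none of whose proper free factors contains $H$.

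This finite set has since become a standard tool. It indexes the
expansions with which Puder and Parzanchevski \cite{PP} characterized
free factors by measure preservation, and its finiteness is used in
Jaikin-Zapirain's proof that compressed subgroups are inert \cite{JZ}.
Much less is known about its size. Every algebraic extension comes from a
partition of the $n$ vertices of the Stallings graph of $H$, so
$|\AE(H)|$ is at most the $n$-th Bell number, which is $n^{n-o(n)}$
(see \cite{MVW} or \cite[Section 8]{DV}). We know of no better general
bound in the literature. Some subfamilies have been studied: Silva and
Weil \cite{SW} showed that there are at most $n^{O(\log n)}$ extensions in
which $H$ has finite index, and Thom \cite{Th} considered the lattice of
extensions of rank two.

The purpose of this paper is to find the optimal bound. Let $\alpha_r(n)$
be the maximum of $|\AE(H)|$ over the subgroups of the free group of rank
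$r$ whose Stallings graph has at most $n$ vertices. Our main result,
Theorem~\ref{main}, gives $\alpha_r(n)$ up to a factor $1+o(1)$, for every
$r\ge2$. It implies that
$$\alpha_r(n)=\left(\left\lfloor\frac n{2r-1}\right\rfloor!\right)^{2r-3}e^{o(n)}.$$
In rank two, with $m=\lfloor n/3\rfloor$, the full statement reads
$$\alpha_2(n)\sim\frac{m!\,e^{2\sqrt m}}{2\sqrt{\pi e}}\times
\begin{cases}m^{-1/4}&\text{if }n\equiv0,1\pmod 3,\\
m^{1/4}&\text{if }n\equiv2\pmod 3.\end{cases}$$
The extremal graphs look like caterpillars, and the proof shows that a
graph which is not close to a caterpillar has far fewer algebraic
extensions.

Several ingredients have their origin in earlier work. Puder \cite{Pu15}
observed that a word crosses at least twice each edge of the graph of a
proper algebraic extension; Lemma~\ref{core} develops this observation.
Describing a quotient by a few identifications of vertices is the point
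of view of \cite{Pu14}. In rank two we also use a variant of Whitehead's
graphs, close to the hypergraphs of \cite{RVW}.

The paper proceeds as follows.

Section~\ref{sec prelim} fixes the notation, states the main theorem and
gives the extremal examples. Section~\ref{sec congruences} describes the
quotients of a Stallings graph that represent algebraic extensions.

In Section~\ref{sec stability} we prove the upper bound up to a
polynomial factor, in a form which confines the problem to graphs close
to a caterpillar. These graphs are handled in Section~\ref{sec formula}.

Section~\ref{sec complements} contains two complements. The first is the
corresponding estimate when size is measured by the length of the
generators. The second concerns the computation of $\AE(H)$: already in
rank two, it is $\mathsf{NP}$-complete to decide whether $H$ has an
algebraic extension other than $H$ and $F$. We end with some questions in
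Section~\ref{sec open}.

\section{Preliminaries}\label{sec prelim}

We fix an alphabet $A$ of size $r\ge2$, and we put $F=F(A)$,
$\tilde A=A\sqcup A\inv$ and
$$q=2r-2.$$
The letters $C$ and $c$ stand for positive constants that depend only on
$r$ and may change from line to line. In an estimate with a leading
constant $C$, we assume without further comment that the size parameter
is large.

\subsection{Graphs and congruences}

Let $\Gamma_A(H)$ be the Stallings graph of $H$. Conjugating $H$ does not
change $|\AE(H)|$, so we may assume that $H\neq1$ and that every vertex
has valence at least 2. Until Section~\ref{sec complements}, the letter
$\Gamma$ denotes such a graph and $n=|\Gamma|$ is its number of vertices.

For a vertex $x$ and $s\in\tilde A$, we write $x\cdot s$ for the vertex
reached from $x$ by reading $s$, when it exists. A \emph{link} is an edge
which is not a loop. We let $\sigma(x)$ be the set of $s\in\tilde A$ read
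from $x$ along a link, and $\deg x=|\sigma(x)|$. A vertex is
\emph{looped} if it carries a loop, and \emph{plain} otherwise. Plain
vertices have degree at least 2. A \emph{leaf} is a looped vertex of
degree 1, and an \emph{$a$-leaf} is a leaf whose only loop is labeled
$a$.

A \emph{congruence} is an equivalence relation $\theta$ on the vertices
such that $x\mathrel\theta y$ implies $x\cdot s\mathrel\theta y\cdot s$
whenever both sides are defined. The quotient $\Gamma/\theta$ is the
Stallings graph of an extension of $H$, and we call $\theta$
\emph{algebraic} if this extension is algebraic. By
\cite[Proposition 3.7]{MVW}, algebraic congruences are in bijection with
$\AE(H)$. If $\theta'\subseteq\theta$ and $\theta$ is algebraic, then so
is the congruence induced by $\theta$ on $\Gamma/\theta'$
\cite[Proposition 3.11]{MVW}; we still denote it by $\theta$.

We put $\drop(\theta)=|\Gamma|-|\Gamma/\theta|$. A vertex is \emph{moved}
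by $\theta$ if its class is not a singleton. At most $2\,\drop(\theta)$
vertices are moved.

\subsection{Generalized Bell numbers}

Take $L_i$ objects of color $i$, for $1\le i\le q$. Let
$\beta(L_1,\ldots,L_q)$ be the number of partitions of these objects in
which no block repeats a color, and let $B_q(m)=\beta(m,\ldots,m)$. The
$B_q(m)$ are generalized Bell numbers of Blasiak, Penson and Solomon
\cite{BPS}, in the interpretation of \cite{CDH}. In particular, $B_2(m)$
counts the partial injections of an $m$-element set, so that
$B_2(m)\sim m!\,e^{2\sqrt m}/(2\sqrt{\pi e}\,m^{1/4})$, see \cite{BNW}.

Write $(k)_L$ for the falling factorial. Then $\prod_i(k)_{L_i}$ is the
sum of $(k)_{|\pi|}$ over the partitions $\pi$ in question, and
$\sum_k(k)_L/k!=e$. This gives the formula of Dobi\'nski type
\begin{equation}\label{dobinski}
\beta(L_1,\ldots,L_q)=\frac1e\sum_{k\ge0}\frac{(k)_{L_1}\cdots(k)_{L_q}}{k!}.
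\end{equation}

\begin{lem}\label{beta}
Let $z=m^{1/q}$. Uniformly for $|L_i-m|\le C\log^2m$, we have
$$\beta(L_1,\ldots,L_q)=(1+o(1))\,B_q(m)\,z^{(q-1)\sum_i(L_i-m)}.$$
In particular, $B_q(m+1)\sim m^{q-1}B_q(m)$ and $B_q(m)=m!^{\,q-1}e^{o(m)}$.
\end{lem}

\begin{proof}
Give $k$ a probability proportional to the $k$-th term $t_k$ of
\eqref{dobinski}. Raising $L_i$ by one multiplies $\beta$ by the mean of
$k-L_i$. For $k\ge\max L_i$, the ratio
$t_{k+1}/t_k=(k+1)^{q-1}/\prod_i(k+1-L_i)$ decreases with $k$. Put
$\delta=z^{-1/2}$. At $k=m+(1\pm\delta)z^{q-1}+O(1)$, this ratio equals
$1\mp(q+o(1))\delta$. Outside the window between these two values, the
terms therefore decay geometrically, with ratio at most $1-\delta$. So
the mean of $k-L_i$ is
$z^{q-1}(1+O(\delta))+O(1/\delta)=z^{q-1}(1+O(\delta))$. We apply this
$O(\log^2m)$ times.
\end{proof}

We also need a smooth substitute for $B_q$. For $\xi>0$, let
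$\zeta=\zeta(\xi)$ be the positive root of $\zeta(1+\zeta)^{q-1}=\xi$,
and put
$$p(\xi)=\Big(\frac\xi{e\zeta}\Big)^{q\xi}\exp\big((1+\zeta)^q\big),\qquad p(0)=e.$$

\begin{lem}\label{p}
The function $p$ is increasing, and
\begin{itemize}
\item[(i)] $(q-1)\log\xi\le(\log p)'(\xi)\le(q-1)\log(1+\xi)+C$;
\item[(ii)] $p(\xi-g)\le p(\xi)\,(\xi/e)^{-(q-1)g}$ for $0\le g\le\xi$;
\item[(iii)] $p(m)\le Cm^CB_q(m)$ for every integer $m\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiation gives $(\log p)'=q(q-1)\log(1+\zeta)$, and (i) follows
from $\zeta^q\le\xi\le(1+\zeta)^q$. Integrating (i) gives (ii).

For (iii), we count the partitions having $m_S$ blocks with color set
$S$. We take $m_S=\lfloor\zeta^{|S|}\rfloor$ for $|S|\ge2$, where
$\zeta=\zeta(m)$, and we leave the other objects as singletons. As
$\sum_{S\ni i}\zeta^{|S|}=m$, we have $m_S=\zeta^{|S|}+O(1)$ for all
$S\ne\emptyset$. The number of these partitions is $m!^{\,q}/\prod m_S!$,
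which is $p(m)$ up to a polynomial factor, by Stirling's formula.
\end{proof}

\subsection{A sharp form of Takahasi's theorem}

\begin{thm}\label{main}
Let $r\ge2$ and $q=2r-2$. Write $n=(q+1)m+k$ with $0\le k\le q$. Then, as
$n\to\infty$,
$$\alpha_r(n)\sim m^{E(k)/q}\,B_q(m),\qquad\text{where }
E(k)=\begin{cases}(q-2)k&\text{if }k<q,\\(q-1)^2&\text{if }k=q.\end{cases}$$
\end{thm}

We prove the lower bound at once. A non-empty set of looped vertices is
\emph{admissible} if the sets $\sigma(x)$ of its members are pairwise
disjoint, and avoid $a$ and $a\inv$ whenever some member has an $a$-loop.
Its degrees then add up to at most $q$. A partition is admissible if its
blocks are.

\begin{lem}\label{sufficient}
If all the loops of $\Gamma$ have the same label $a$, then every
admissible partition of the looped vertices defines an algebraic
congruence.
\end{lem}

\begin{proof}
Only $a^{\pm1}$ can be read from two different vertices of a block, so we
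get a congruence. Let $u_x$ label a path from the base vertex to $x$. The
corresponding extension $K$ is generated by $H$ and the elements
$u_xu_y\inv$, with $x$ and $y$ in the same block. Such an element
conjugates $u_yau_y\inv\in H$ to $u_xau_x\inv\in H$. Free factors are
malnormal, so it lies in every free factor of $K$ containing $H$.
\end{proof}

\begin{example}\label{caterpillar}
The \emph{caterpillar} $\Gamma_m$ consists of an $a$-labeled cycle of
length $m$, with an $a$-leaf $v\cdot s$ attached for each vertex $v$ of
the cycle and each $s\in\tilde A\setminus\{a^{\pm1}\}$. It has $(q+1)m$
vertices and represents
$$\langle\, a^m,\ a^isas\inv a^{-i}\mid 0\le i<m,\ s\in\tilde A\setminus\{a^{\pm1}\}\,\rangle.$$
By Lemma~\ref{sufficient}, this subgroup has at least $B_q(m)$ algebraic
extensions.

If $0<k<q$, we prolong one leaf $v\cdot b$ by a $b$-labeled path through
$k$ new vertices, each with an $a$-loop. There are still $m$ leaves of
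each kind, and there are $k$ looped vertices of degree 2. We put each of
the latter in a block with $q-2$ leaves, and partition the remaining
leaves. By Lemma~\ref{beta}, this gives $(1+o(1))\,m^{(q-2)k/q}B_q(m)$
algebraic extensions. If $k=q$, we delete one leaf from $\Gamma_{m+1}$,
and get $(1+o(1))\,m^{(q-1)^2/q}B_q(m)$ of them.
\end{example}

\section{Algebraic congruences}\label{sec congruences}

\subsection{The double core}

Let $\theta$ be a congruence on $\Gamma$. Two distinct edges are
\emph{partners} if they have the same image in $\Delta=\Gamma/\theta$.
The \emph{double core} of $\theta$ is the largest subgraph of $\Gamma$
(possibly empty or disconnected) within which every vertex has valence at
least 2 and every edge has a partner.

\begin{lem}\label{core}
An algebraic congruence is generated by the pairs of origins of partners
lying in its double core.
\end{lem}

\begin{proof}
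Let $\Delta=\Gamma_A(K)$. There are spanning subgraphs
$G_0\subset\cdots\subset G_l=\Gamma$ such that the edges of $G_0$ are
those of the double core, and $G_i=G_{i-1}\cup\{e_i\}$, where $e_i$ has
either no partner in $G_i$ or an end of valence 1 in $G_i$. Let $P_i$ be
obtained from $G_i$ by identifying the partners in the double core,
without any further folding. Let $\Delta_i$ be the image of $G_i$ in
$\Delta$. We claim that $P_i$ embeds in a graph $Q_i$ in such a way that
$P_i\to\Delta_i$ extends to a homotopy equivalence $Q_i\to\Delta_i$.

The map $P_0\to\Delta_0$ is bijective on edges and onto on vertices. We
get $Q_0$ by joining the vertices of each fiber with a new tree, which is
mapped to a point. If $e_i$ has no partner in $G_i$, we attach $e_i$ to
$Q_{i-1}$ and its image to $\Delta_{i-1}$, and the map remains a homotopy
equivalence. Otherwise $\Delta_i=\Delta_{i-1}$, and one end $x$ of $e_i$
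is isolated in $P_{i-1}$. We then attach a pendant copy of $e_i$ to
$Q_{i-1}$ at the other end, and we embed $P_i$ by sending $x$ to the new
vertex. This proves the claim.

It follows that the image of $\pi_1(P_l)$ is a free factor of $K$. It
contains $H$, so it is $K$. Hence $P_l$ folds onto $\Delta$, which is the
assertion.
\end{proof}

We attach two smaller congruences to an algebraic congruence $\theta$.
The first one, $\theta_0$, is generated by the pairs of ends of the links
that become loops in $\Delta$. In any quotient $G$ between
$\Gamma/\theta_0$ and $\Delta$, an edge is a loop exactly when its image
in $\Delta$ is a loop. A \emph{gluing} in $G$ consists in identifying two
distinct links with the same image in $\Delta$, and folding. It
identifies two origins and two termini, which lie over different vertices
of $\Delta$. So \emph{a gluing has drop at least 2}.

The second congruence, $\hth$, is obtained from $\theta_0$ by performing
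gluings for as long as possible. We put $\hG=\Gamma/\hth$. Each link of
$\Delta$ has exactly one preimage in $\hG$.

\begin{lem}\label{flat}
On $\hG$, the congruence $\theta$ moves only looped vertices, and it
partitions the looped vertices admissibly. Two vertices of a class are
joined, within the class, by a chain in which consecutive vertices have
loops with the same label.
\end{lem}

\begin{proof}
In $\hG$, partners are loops. This implies admissibility, and it shows
that every equivalence relation contained in $\theta$ is a congruence.
The rest follows from Lemma~\ref{core}.
\end{proof}

\subsection{Defects}

We now measure how far $\Gamma$ is from a caterpillar. Fix $a\in A$. A
\emph{spine vertex} is a plain vertex $v$ of degree $2r$ such that
$v\cdot s$ is an $a$-leaf for every $s\ne a^{\pm1}$. These leaves are the
\emph{teeth} of $v$. All other vertices are \emph{defects}. If there is
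no defect, then $\Gamma$ is a caterpillar, and we reclassify one spine
vertex and its teeth as defects. With this convention, reading $a$
repeatedly from a spine vertex leads through spine vertices to a defect.

Let $d_a(\Gamma)$ be the number of defects and let
$d=d(\Gamma)=\min_ad_a(\Gamma)$. When speaking of the teeth or defects of
$\Gamma$, we use a letter achieving this minimum. Apart from the above
convention, the status of a vertex depends only on the vertices within
distance 2. Hence, for every congruence $\theta$,
\begin{equation}\label{lipschitz}
|d_a(\Gamma/\theta)-d_a(\Gamma)|\le C\,\drop(\theta).
\end{equation}

A pair of distinct vertices is \emph{ordinary} if they are not both
teeth. The two ends of a link form an ordinary pair. If two distinct
links have the same label, then their origins or their termini form an
ordinary pair. So every gluing is induced by an ordinary pair of
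$\Gamma$.

\begin{lem}\label{choices}
For each $\eta>0$ there is a constant $C_\eta$ with the following
property. For $t\le j$, at most $C_\eta^{\,j}e^{\eta d}n^t$ congruences
are generated by the pairs of ends of at most $j$ links together with at
most $t$ ordinary pairs.
\end{lem}

\begin{proof}
The pairs $(x,y)$ and $(x\cdot a,y\cdot a)$ generate the same congruence.
An ordinary pair without defects contains a spine vertex, and can be
shifted in this way until it contains a defect. So ordinary pairs
generate at most $dn$ distinct congruences.

Similarly, pairs of ends of links generate at most $Cd$ distinct
congruences. Indeed, an $a$-link between spine vertices can be shifted
until it meets a defect. Next, if $v$ and $v\cdot a$ are spine vertices
and $s\ne a^{\pm1}$, then identifying $v$ with its tooth $v\cdot s$
forces the identification of $v\cdot a$ with $v\cdot as$, and conversely.
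So the link to a tooth can also be shifted until it is next to a defect.

The result follows, since
$\sum_{i\le j}x^i/i!\le\epsilon^{-j}e^{\epsilon x}$ for $0<\epsilon\le1$.
\end{proof}

Suppose that $n\ge3$. Let $\Lambda$ be the number of looped vertices, and
let $M$ be the minimum, over $a\in A$, of the number of looped vertices
that are not $a$-leaves. Put
$$X=\sum_{x\text{ looped}}(\deg x-1),\qquad
Y=\sum_{x\text{ plain}}(2r-\deg x),\qquad h=\#\{\text{links}\}-n+1.$$
These numbers are non-negative, and adding up the degrees gives
\begin{equation}\label{degrees}
(q+1)\Lambda=qn+X-Y-2h+2.
\end{equation}

\begin{lem}\label{defects}
We have $d\le C(1+Y+h+M)$.
\end{lem}

\begin{proof}
Choose $a$ realizing $M$. Two leaves cannot be adjacent, so all but at
most $qM$ of the $\Lambda-M$ $a$-leaves are attached to plain vertices.
The number of pairs $(v,s)$ with $v$ plain and $s\ne a^{\pm1}$ is
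$q(n-\Lambda)$, which is at most $\Lambda+Y+2h$ by \eqref{degrees}. So
all but $Y+2h+(q+1)M$ of these pairs lead to an $a$-leaf. Moreover, at
most $Y$ plain vertices have degree less than $2r$. This bounds the
number of plain defects. A looped defect is either counted by $M$, or is
an $a$-leaf attached to a plain defect or to a vertex counted by $M$.
\end{proof}

\subsection{Admissible partitions}

\begin{lem}\label{egf}
Let $U$ be a set of $\lambda\ge1$ looped vertices of a graph with at
least two vertices, and define $X$ and $M$ using the vertices of $U$
only. The number of admissible partitions of $U$ is at most
$$C\lambda^C\,p(\lambda/q)\,(C\lambda^{-1/q})^X\,e^{-cM}.$$
\end{lem}

\begin{proof}
The \emph{type} of $x$ consists of $\sigma(x)$ and the labels of its
loops. Admissibility depends only on types, and no admissible set repeats
a type. If $L_\tau$ vertices of $U$ have type $\tau$, the number we want
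is $\prod L_\tau!$ times the coefficient of $\prod t_\tau^{L_\tau}$ in
$\exp(\sum_S\prod_{\tau\in S}t_\tau)$, where $S$ runs over the admissible
sets of types.

Let $\zeta=\zeta(\lambda/q)$, which is of order $\lambda^{1/q}$. Give a
vertex $x$ the weight $q\zeta^{\deg x}/\lambda$, give a set the product
of the weights of its members, and let $\Sigma$ be the total weight of
the admissible subsets of $U$. We bound the coefficient by evaluating the
series at $t_\tau=L_\tau w_\tau$, where $w_\tau$ is the weight of a
vertex of type $\tau$. By Stirling's formula, the number of partitions is
at most
$$C\lambda^C\,p(\lambda/q)\,\zeta^{-X}\exp\big(\Sigma-(1+\zeta)^q\big).$$

It remains to estimate $\Sigma$. The admissible sets of total degree at
most $i$ through a given vertex weigh $O(\zeta^i/\lambda)$ altogether. So
the sets containing a non-leaf contribute $O(X)$. Let $a$ realize $M$.
The sets of fewer than $q$ leaves, not all $a$-leaves, contribute
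$O(M/\zeta)$. By Maclaurin's inequality, the sets of $i<q$ $a$-leaves
contribute at most $\binom qi\zeta^i$. Finally, an admissible set of $q$
leaves consists of $b$-leaves for a single letter $b$. If $U$ has $L_b$
$b$-leaves, these sets contribute at most
$\zeta^q\sum_b(L_b/\lambda)^q\le\zeta^q(1-M/\lambda)$. Thus
$\Sigma\le(1+\zeta)^q-cM+CX$ for large $\lambda$.
\end{proof}

\begin{prop}\label{flat count}
If $n\ge3$, the looped vertices of $\Gamma$ have at most
$Cn^C\,p\big(\frac n{q+1}\big)\,e^{-cd}$ admissible partitions.
\end{prop}

\begin{proof}
We may assume that $\Lambda\ge1$, and we apply Lemma~\ref{egf} to all the
looped vertices. If $\Lambda<n/2$, then
$p(\Lambda/q)\le(C/n)^{cn}p(\frac n{q+1})$ by Lemma~\ref{p}, which is
more than enough. Otherwise, \eqref{degrees} and Lemma~\ref{p} give the
bound $Cn^Cp(\frac n{q+1})\,e^{-cM}\,C^{X+Y+h}\,n^{\gamma}$, where
$$\gamma=\frac{(q-1)(X-Y-2h)}{q(q+1)}-\frac Xq=-\frac{2X+(q-1)(Y+2h)}{q(q+1)}.$$
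We conclude with Lemma~\ref{defects}.
\end{proof}

\section{Stability}\label{sec stability}

This section is devoted to the following statement.

\begin{prop}\label{stability}
There is $\eta>0$, depending only on $r$, such that every $\Gamma$
satisfies
$$\sum_{\theta\text{ algebraic}}e^{\eta\,(d+\drop(\hth))}\le Cn^C\,p\Big(\frac n{q+1}\Big).$$
\end{prop}

Boundedly many congruences have $|\Gamma/\theta|\le2$, and they
contribute at most $Ce^{2\eta n}$. Since $p$ grows faster than any
exponential, we assume throughout that $\Delta=\Gamma/\theta$ has at
least three vertices.

\subsection{Rank at least three}

If $\hth$ has drop $j$, it is generated by the ends of at most $j$ links
and by at most $j/2$ ordinary pairs. By Lemma~\ref{choices}, there are at
most $C_\eta^{\,j}e^{\eta d}n^{j/2}$ possibilities for it. By
Lemma~\ref{flat}, Proposition~\ref{flat count}, \eqref{lipschitz} and
Lemma~\ref{p}, each of them comes from at most
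$$Cn^C\,p\Big(\frac n{q+1}\Big)\,C^j\,n^{-\frac{q-1}{q+1}j}\,e^{-cd}$$
algebraic congruences. We take $\eta\le c/2$. If $r\ge3$, then
$\frac{q-1}{q+1}\ge\frac35>\frac12$, and summing over $j$ proves
Proposition~\ref{stability}.

\subsection{Rank two}

Now let $r=q=2$. The exponent $\frac{q-1}{q+1}$ is only $\frac13$, so
gluings have to be counted more carefully. We shall do so by stopping at
a well chosen congruence $\theta'$ between $\theta_0$ and $\hth$.

A looped vertex now has one loop and degree 1 or 2. Let $\nu=X(\hG)$ be
the number of looped vertices of degree 2 in $\hG$. A link of $\Delta$ is
\emph{exceptional} if its preimage in $\hG$ meets such a vertex. There
are at most $2\nu$ exceptional links. \emph{A link of $\Delta$ with two
looped ends is exceptional}: its ends in $\hG$ are looped by
Lemma~\ref{flat}, and two leaves cannot be adjacent.

Let $G$ be a quotient between $\Gamma/\theta_0$ and $\hG$, and let $w$ be
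a vertex of $\Delta$. The \emph{Whitehead graph} of $G$ at $w$ is the
bipartite graph which joins each vertex $x$ of $G$ above $w$ to the
elements of $\sigma(x)$. We let $\mu(G)$ be the number of links of $G$
minus the number of pairs of distinct adjacent vertices.

\begin{lem}\label{intermediate}
For each algebraic $\theta$, there is a congruence $\theta'$, obtained
from $\theta_0$ by some number $t$ of gluings, such that
$\Gamma'=\Gamma/\theta'$ has the following properties.
\begin{itemize}
\item[(i)] All the Whitehead graphs of $\Gamma'$ are forests.
\item[(ii)] Each exceptional link has a single preimage in $\Gamma'$.
\item[(iii)] If $j=\drop(\theta')$ and $\mu=\mu(\Gamma')$, then
$2t\le j\le C\,((j-2t)+\mu+\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
Every gluing makes a non-negative contribution to $j-2t$, so for (iii) it
suffices to bound $t$. We proceed in three phases.

First we perform gluings of drop at least 3 for as long as possible.
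There are at most $j-2t$ of them. From then on, the fibers over the
vertices of $\Delta$ have bounded size. To see this, assume that the
current graph has at least five vertices, and choose at each vertex a
rooted subtree with five vertices. If two vertices of a fiber had
isomorphic labeled subtrees, identifying them would be a gluing that
moves at least five vertices. Its drop would be at least 3.

Next we glue together the preimages of each exceptional link. This takes
at most $C\nu$ gluings.

Finally, as long as the Whitehead graph at some $w$ has a cycle
$x_1,s_1,\ldots,x_l,s_l$, we identify $x_1,\ldots,x_l$. Here
$2\le l\le4$, and such a round takes at most $l-1$ gluings. It also
identifies the $l$ pairs $(x_i\cdot s_i,x_{i+1}\cdot s_i)$, indices being
taken modulo $l$. Each of them consists of distinct vertices not above
$w$. If these pairs fall into $l$ different classes, the round has drop
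at least $2l-1$, and contributes at least 1 to $j-2t$. Otherwise two
links with the same ends appear above $w$, and they persist in $\Gamma'$.
This can happen for at most $2\mu$ vertices $w$, and boundedly often for
each, since every round shrinks the fiber over $w$.
\end{proof}

We fix one such $\theta'$ for each $\theta$. In the rest of this section,
$X,Y,h,M$ and $\mu$ refer to $\Gamma'$, while $n$ and $d$ refer to
$\Gamma$. Let $L$ be the number of leaves of $\Gamma'$. For $i=2,3$, let
$n_i$ be the number of its plain vertices of degree $i$ that are adjacent
to a leaf. Put
$$I=\frac L2+\frac{n_2}3+\frac{n_3}6.$$

\begin{lem}\label{completions}
We have $\nu=X$ and $\drop(\hth)\le j+2(n_2+n_3)$. A given $\theta'$
comes from at most $Cn^C\,p(I)\,e^{-c(n_2+n_3+M-\nu)}$ algebraic
congruences.
\end{lem}

\begin{proof}
We work in $\Gamma'$. The double core of $\theta$ contains no link.
Indeed, the image of such a link is not exceptional, so it has a plain
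end $w$. The double core then gives a subgraph of the Whitehead graph at
$w$ with all valences at least 2, which is impossible in a forest. By
Lemma~\ref{core}, $\theta$ is generated by pairs of looped vertices.

Let $\theta^*$ be the equivalence relation generated by the pairs $(x,y)$
of distinct $\theta$-equivalent looped vertices, and by the \emph{derived
pairs} $(x\cdot s,y\cdot s)$, for such $x,y$ and
$s\in\sigma(x)\cap\sigma(y)$. By Lemma~\ref{intermediate}~(ii), a derived
pair comes from two leaves and lies above a plain vertex of $\Delta$.

We claim that $\theta^*$ is a congruence, so that $\theta^*=\theta$. Let
$x\ne y$ be $\theta^*$-equivalent, and let $s\in\sigma(x)\cap\sigma(y)$.
If they lie above a looped vertex, they are looped, and
$(x\cdot s,y\cdot s)$ is a derived pair. Otherwise they are joined by a
chain of derived pairs. This gives a walk from $x$ to $y$ in the
Whitehead graph, along edges $(x',s')$ for which $x'\cdot s'$ is a leaf.
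In a forest, this walk must use the edges $(x,s)$ and $(y,s)$. So
$x\cdot s$ and $y\cdot s$ are $\theta$-equivalent leaves, which proves
the claim.

It follows that $\hth$ agrees with $\theta$ on plain vertices, and that
it identifies two looped vertices exactly when they are
$\theta$-equivalent leaves with the same $\sigma$. In particular $\nu=X$,
and $\hth$ is generated by its classes of plain vertices. Let $S$ be a
non-trivial such class. Its members are adjacent to leaves, and its
Whitehead graph is a tree with at most four labels. Counting the edges of
this tree gives two facts. First, $\sum_{x\in S}(\deg x-1)\le3$, so the
degrees in $S$ are $(2,2)$, $(2,3)$ or $(2,2,2)$. Second, identifying $S$
lowers the number of leaves by $|S|-1$. The bound on $\drop(\hth)$
follows.

Thus $\hth$ is determined by a partition $\pi$ of our $n_2+n_3$ vertices
into blocks with degrees $(2)$, $(3)$, $(2,2)$, $(2,3)$ or $(2,2,2)$.
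Give these blocks the respective costs $\frac13$, $\frac16$, $\frac76$,
$1$ and $2$, and let $g(\pi)$ be the total cost. Then $\hG$ has
$2(I-g(\pi))$ leaves, each with at most three preimages in $\Gamma'$. As
$q=2$, only leaves lie in non-trivial admissible sets. By
Lemmas~\ref{flat} and~\ref{egf}, the number of possible $\theta$ is
therefore at most
$$Cn^Ce^{-c(M-\nu)}R(n_2,n_3,I),\qquad\text{where}\quad
R(n_2,n_3,I)=\sum_\pi p(I-g(\pi)).$$

Since $L\ge n_2+n_3$, we have $6I\ge5n_2+4n_3$. We show by induction on
$n_2+n_3$ that this inequality implies
$R(n_2,n_3,I)\le Cp(I)e^{-c(n_2+n_3)}$. The inequality is preserved when
we remove a block and subtract its cost from $I$. The case of bounded $I$
is settled by the choice of $C$, and the case $n_2+n_3=0$ is trivial.
Otherwise, we choose a vertex, of degree 3 if $n_3>n_2$ and of degree 2
if not, and we split the sum according to its block. By Lemma~\ref{p},
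$p(I-g)\le(I-2)^{-g}p(I)$ for $0\le g\le2$. As $I\to\infty$, the sum of
$(I-2)^{-g}$ over the possible blocks is at most
$$\frac{n_2}I+o(1)\le\frac23+o(1),\qquad\text{respectively}\qquad
\frac{n_3}I+\frac{n_2^2}{2I^2}+o(1)\le\frac89+o(1).$$
The last inequality holds by convexity, because $(n_2/I,n_3/I)$ lies in
the triangle with corners $(0,0)$, $(\frac65,0)$ and $(\frac23,\frac23)$.
So the sum is at most $\frac9{10}$ for large $I$, and the induction goes
through if $e^{3c}\le\frac{10}9$.
\end{proof}

\begin{lem}\label{exploration}
Let $\mu_0=\min(\mu,j)$. For each $\eta>0$, the number of congruences
$\theta'$ with given parameters $j,t,h,\mu$ is at most
$C_\eta^{\,j}e^{\eta d}\min(n^t,\,n^h/\mu_0!)$.
\end{lem}

\begin{proof}
The first bound is Lemma~\ref{choices}. For the second one, observe that
if a $\theta'$-class consists of teeth, then they all have the same
$\sigma$. Indeed, splitting this class according to $\sigma$ gives a
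congruence containing the same ordinary pairs, and $\theta'$ is generated
by ordinary pairs.

Fix an enumeration $v_1,\ldots,v_n$ of the vertices of $\Gamma$, with the
teeth last, in which each $v_i$ ($i>1$) is joined by a link $e_i$ to an
earlier vertex $v_i^-$. Call $i$ \emph{critical} if $v_i$ is
$\theta'$-equivalent to an earlier vertex, and the image of $e_i$ in
$\Gamma'$ is a link different from the images of $e_2,\ldots,e_{i-1}$. A
critical index is \emph{short} if this link has the same ends as one of
the earlier images, and \emph{long} otherwise. There are at most $j$
critical indices, and at most $\mu$ short ones. Each long index closes a
new cycle in the simple graph underlying $\Gamma'$, so there are at most
$h-\mu$ long ones.

We record $\theta_0$. For a long index $i$, we record a pair $(v_i,v)$
with $v$ earlier and equivalent to $v_i$. This pair can be chosen
ordinary: otherwise the class of $v_i$ consists of teeth, and by the
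above observation $e_i$ has the same image as an earlier link. For a
short index $i$, we record $i$ and the letter $s\in\tilde A$ that is read
along an earlier image from the class of $v_i^-$ to the class of $v_i$.

Consider the least congruence that contains $\theta_0$ and the recorded
pairs, and that obeys the following rule for each recorded $(i,s)$: if
$x$ is equivalent to $v_i^-$ and $x\cdot s$ is defined, then $x\cdot s$
is equivalent to $v_i$. It is contained in $\theta'$. It agrees with
$\theta'$ on $\{v_1,\ldots,v_i\}$, by induction on $i$: if $v_i$ is
$\theta'$-equivalent to an earlier vertex and $i$ is not critical, then
the identification is forced by $\theta_0$ or by folding. So the records
determine $\theta'$.

By Lemma~\ref{choices}, there are at most
$C_\eta^{\,j}e^{\eta d}n^{h-\mu}$ possibilities for the congruence
generated by $\theta_0$ and the recorded pairs. For the short records,
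there are at most $\sum_{i\le\mu_0}(4n)^i/i!\le C^jn^\mu/\mu_0!$
possibilities.
\end{proof}

We can now finish the proof of Proposition~\ref{stability}. Let
$Y'=Y-2n_2-n_3\ge0$. Applied to $\Gamma'$, identity \eqref{degrees}
becomes
$$I=\frac{n+1-j-h-\nu}3-\frac{Y'}6.$$
By \eqref{lipschitz} and Lemmas~\ref{defects} and~\ref{completions},
$$2d+\drop(\hth)\le C\,(1+j+h+\nu+Y')+C\,(n_2+n_3+M-\nu).$$
We choose $\eta$ so small that $\eta$ times the last term is absorbed by
the exponential factor in Lemma~\ref{completions}. By Lemma~\ref{p}, the
sum of $e^{\eta(2d+\drop(\hth))}$ over the $\theta$ with a given
$\theta'$ is then at most $Cn^Cp(n/3)\,(Cn^{-1/3})^{j+h+\nu}$. There are
polynomially many tuples $(j,t,h,\mu,\nu)$. In view of
Lemma~\ref{exploration}, it remains to check that
$$(Cn^{-1/3})^{j+h+\nu}\min(n^t,\,n^h/\mu_0!)$$
is bounded. If $h\ge j$, then $t\le(j+h)/4$, and this is clear. If $h<j$,
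we bound the minimum by $(n^t)^{2/3}(n^h/\mu_0!)^{1/3}$.
Lemma~\ref{intermediate}~(iii) remains true with $\mu_0$ in place of
$\mu$, so the expression is at most
$$(Cn^{-1/3})^{(j-2t)+\nu}\;C^{\mu_0}\big/\mu_0!^{\,1/3},$$
which is bounded. \qed

\section{The asymptotic formula}\label{sec formula}

We now prove the upper bound in Theorem~\ref{main}. Put $z=m^{1/q}$ and
$T(n)=z^{E(k)}B_q(m)$. By Lemma~\ref{beta}, $T(n)$ is unbounded and
eventually non-decreasing. So it suffices to consider graphs with exactly
$n$ vertices.

Let $u=\log^2n$. By Proposition~\ref{stability} and Lemma~\ref{p}, only
$o(T(n))$ algebraic congruences satisfy $d+\drop(\hth)>u$. From now on we
write $j=\drop(\hth)$, we assume that $d+j\le u$, and we fix a letter $a$
with $d=d_a(\Gamma)$.

In $\hG$, let $\Lambda_a$ be the number of vertices with an $a$-loop, let
$N_a$ be the number of the other vertices, and let $X_a$ be the sum of
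$\deg x-1$ over the former. Define $W=qN_a+X_a-\Lambda_a$, so that
\begin{equation}\label{W}
(q+1)\Lambda_a=q(n-j)+X_a-W.
\end{equation}
A \emph{slot} is a pair $(v,s)$, where $v$ has no $a$-loop and
$s\ne a^{\pm1}$. It is \emph{vacant} if $s\notin\sigma(v)$. By
connectedness, at least $\Lambda_a$ links have a label other than $a$.
They have $\Lambda_a+X_a$ ends at vertices with an $a$-loop, and their
other ends fill slots. Hence \emph{at most $W$ slots are vacant}.

\subsection{Partitions near a caterpillar}

\begin{lem}\label{fine}
A given $\hth$ comes from at most
$$(1+o(1))\,B_q(m)\,z^{(q-1)(\Lambda_a-qm)-X_a}\,(Cu)^{2W}$$
algebraic congruences. If $W\le2$, the last factor can be omitted.
\end{lem}

\begin{proof}
By \eqref{lipschitz}, $\hG$ has $m+O(u)$ $a$-leaves for each of the $q$
values of $\sigma$, say $L_a$ in all. It has $O(u)$ other looped
vertices, which we call \emph{special}. We first fix the partition of the
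special vertices induced by $\theta$. Let $S$ be one of its blocks, and
suppose that $i$ members of $S$ have an $a$-loop.

If $i=0$, then $S$ is a full $\theta$-class, by Lemma~\ref{flat}. Its
members fill at most $q-2$ slots, so they have at least $q(|S|-1)+2$
vacant ones.

If $i\ge1$, then $S$ can be completed by $a$-leaves with at most
$f(S)=q-\sum_{x\in S}\deg x$ values of $\sigma$. If $X_a(S)$ is the
contribution of $S$ to $X_a$, then
$$f(S)\le(q-1)i-X_a(S)-(|S|-1).$$
Each leaf added to $S$ can be chosen in at most $m+O(u)$ ways. By
Lemma~\ref{beta}, it divides the number of partitions of the remaining
$a$-leaves by about $z^{q-1}=m/z$. As $u=o(z)$, the number of completions
of the given partition is at most
$$(1+o(1))\,B_q(m)\,z^{(q-1)(L_a-qm)}\prod_{S:\,i\ge1}(1+z)^{f(S)}.$$
Let $b_0$ (resp. $b_1$) be the sum of $|S|-1$ over the blocks with $i=0$
(resp. $i\ge1$). The last expression is at most
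$$(1+o(1))\,B_q(m)\,z^{(q-1)(\Lambda_a-qm)-X_a-b_1}.$$
At most $(Cu)^{2(b_0+b_1)}$ partitions of the special vertices have given
$b_0$ and $b_1$. The sum over $b_1$ therefore contributes a factor
$1+o(1)$. Finally, $b_0\ge1$ implies $W\ge qb_0+2$.
\end{proof}

\subsection{Gluings near a caterpillar}

Consider the subgraph of $\Gamma$ induced on the vertices moved by
$\hth$. Call one of its components \emph{remote} if it contains no
defect, and let $\kappa$ be the number of remote components. We can
describe $\hth$ by one vertex in each component (a defect when possible),
the shapes of the components, and a partition of at most $2j$ vertices.
Hence
\begin{equation}\label{sites}
\text{at most }n^\kappa(Cu)^{Cj}\text{ congruences }\hth\text{ have given }j\text{ and }\kappa.
\end{equation}

\begin{lem}\label{remote}
We have $j\ge3\kappa$. If $r=2$ and $\kappa\ge1$, then also $X_a\ge1$ and
$W\ge\max(2,\kappa)$.
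\end{lem}

\begin{proof}
Suppose that a spine vertex is not moved. Then the link to any of its
teeth is neither contracted nor glued. So the tooth occurs in none of the
pairs generating $\hth$, and removing it from its class still gives a
congruence. The tooth is therefore not moved. Thus every remote component
$D$ contains a spine vertex.

Let $v\in D$ be a spine vertex and let $v'\ne v$ be equivalent to it. The
vertices $v\cdot a^i$ and $v'\cdot a^i$ are distinct and equivalent as
long as both are defined. The former stay in $D$, so they cannot reach a
defect. The process must therefore stop at a vertex $v'\cdot a^i$ with no
outgoing $a$-edge, which is a defect. So $v'$ lies in a component that is
not remote, and it has no $a$-loop. Since this applies to every $v'$, no
tooth is equivalent to $v$. Hence $v'$ has no other loop either.

Thus $v'$ is plain, and $\sigma(v')$ contains two letters $s_1,s_2$. The
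vertices $v$, $v\cdot s_1$ and $v\cdot s_2$ are distinct, lie in $D$, and
are equivalent to vertices in the component of $v'$. So at least
$3\kappa$ vertices of remote components are equivalent to vertices
outside these components, and $j\ge3\kappa$. We have also shown that the
spine vertices of the remote components have distinct images in $\hG$,
with no $a$-loop.

Now let $A=\{a,b\}$. Call a slot $(v,s)$ of $\hG$ \emph{productive} if
reading $s$ repeatedly from $v$ leads to an $a$-leaf through vertices
with $a$-loops. Each $a$-leaf belongs to exactly one productive slot, so
$W$ is the number of unproductive slots.

We claim that every remote component $D$ has a spine vertex whose image
has an unproductive slot. Suppose not. The spine vertices of $D$ and all
their teeth form a set $S$, which is joined to the rest of $\Gamma$ by
two $a$-links. The outer ends of these links are not moved, so neither
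link is identified with another edge. Let $Z$ consist of the images of
the spine vertices of $D$, together with the vertices on the $b$-paths
leaving them. Only the images of the same two links join $Z$ to the rest
of $\hG$. Hence no edge joins the set of vertices above $Z$ and outside
$S$ to its complement in $\Gamma$. This set contains the vertex $v'$
above, which contradicts the connectedness of $\Gamma$.

So $W\ge\kappa$. The path leaving one of these unproductive slots goes
through the image of a tooth, which then has degree 2, and it ends in a
second unproductive slot. Thus $X_a\ge1$ and $W\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Define the integers
\begin{align*}
\ell&=q(q-1)j-q(q+1)\kappa+2X_a+(q-1)W,\\
\rho&=q(q-1)k-(q+1)E(k)=\min\big(2k,\,(q-1)(q+1-k)\big).
\end{align*}
Then $\rho\le2(q-1)$, and \eqref{W} gives
\begin{equation}\label{loss}
m^\kappa\,B_q(m)\,z^{(q-1)(\Lambda_a-qm)-X_a}=T(n)\,z^{-(\ell-\rho)/(q+1)}.
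\end{equation}
By Lemma~\ref{remote}, we have $\ell\ge c\,(j+X_a+W)$. For $q\ge4$ this
follows from $\kappa\le j/3$, and for $q=2$ from
$\ell=2(j-3\kappa)+2X_a+W$ and $W\ge\kappa$. By \eqref{sites},
\eqref{loss} and Lemma~\ref{fine}, the number of algebraic congruences
with $\ell>\rho$ is therefore at most
$$T(n)\sum_{\ell>\rho}(Cu)^{C\ell}\,z^{-(\ell-\rho)/(q+1)}=o(T(n)).$$
We claim that at most one $\hth$ has $\ell\le\rho$, and that it satisfies
$\ell=\rho$ and $\kappa=0$.

If $j=0$, then $X_a-W\equiv k\pmod{q+1}$ by \eqref{W}. So $X_a\ge k$ or
$W\ge q+1-k$, and $\ell\ge\rho$. If $\kappa\ge1$, Lemma~\ref{remote}
gives $\ell\ge q(2q-4)>\rho$ for $q\ge4$, and $\ell\ge4>\rho$ for $q=2$.
If $j\ge1$ and $\kappa=0$, then $\ell\ge q(q-1)j\ge\rho$, and
$\ell=\rho$ forces $q=2$, $j=1$ and $X_a=W=0$.

Consider this last case. There is no gluing, and $\hth$ identifies the
two ends $x,y$ of a link. Their image is looped, so it is an $a$-leaf.
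Thus $\{x,y\}$ is a component of the subgraph of $a$-edges of $\Gamma$,
and it has three vacant slots. These slots remain vacant for every other
$\hth$ which is trivial or which merely identifies the ends of an
$a$-link. Every such $\hth$ has $W\ge3$, and hence $\ell>\rho$. This
proves the claim.

If $\ell=\rho$ and $\kappa=0$, then $W\le2$. By Lemma~\ref{fine} and
\eqref{loss}, this $\hth$ comes from at most $(1+o(1))T(n)$ algebraic
congruences. Together with Example~\ref{caterpillar}, this proves the
theorem. \qed

\section{Two complements}\label{sec complements}

\subsection{The length of the generators}

When a subgroup is measured by the total length of its generators, cyclic
subgroups are extremal up to a subexponential factor.

\begin{thm}\label{length}
Let $v=\lfloor l/2r\rfloor$. If $H\le F$ is generated by words of total
length at most $l$, then
$$|\AE(H)|\le v!^{\,r-1}\exp\big(Cl^{1-1/(2r)}\big).$$
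For odd $v$, the subgroup generated by the word $(a_1^2\cdots a_r^2)^v$,
of length $2rv$, has at least $(2-o(1))\,v!^{\,r-1}$ algebraic
extensions.
\end{thm}

\begin{proof}
Let $K$ be algebraic over $H=\langle w_1,\ldots,w_t\rangle$. The paths
labeled by the $w_i$ cover $\Gamma_A(K)$. Suppose that some edge is
crossed only once in total, say by $w_1$. Then
$K=K_1*\langle w_1\rangle$, where $K_1$ is carried by the other edges,
and $K_1$ is algebraic over $\langle w_2,\ldots,w_t\rangle$. Iterating,
we get $K=\langle K',H\rangle$, where each edge of $\Gamma_A(K')$ is
crossed at least twice. So it suffices to count the Stallings graphs with
at most $l/2$ edges.

Consider those with $N$ vertices and $N-\delta_a$ edges labeled $a$.
Their number is at most
$$\frac1{(N-1)!}\prod_a\binom N{\delta_a}^2(N-\delta_a)!\le
N\cdot N!^{\,r-1}\prod_a\frac{N^{\delta_a}}{\delta_a!^2}.$$
We have $N\le l$ and $N\le v+1+\sum\delta_a/r$, so
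$N!\le v!\,l^{1+\sum\delta_a/r}$. The upper bound now follows from
$\sum_\delta l^{(2-1/r)\delta}/\delta!^2\le\exp(2l^{1-1/(2r)})$.

For the lower bound, view $F$ as the fundamental group of a compact
surface with one boundary component, labeled $w=a_1^2\cdots a_r^2$. Let
$K$ be a subgroup of index $v$ on whose cosets $w$ acts as a $v$-cycle.
The corresponding cover has one boundary component, labeled $w^v$. So
killing $w^v$ in $K$ gives a one-ended closed surface group, and $w^v$
lies in no proper free factor of $K$.

By the Frobenius--Schur formula, the equation $g_1^2\cdots g_r^2=g$ has
$v!^{\,r-1}\sum_\chi\chi(g)/\chi(1)^{r-1}$ solutions in the symmetric
group $S_v$. If $g$ is a $v$-cycle, only the hook characters contribute,
and the sum is $\sum_i(-1)^i\binom{v-1}i^{1-r}$, which is $2+o(1)$ for
odd $v$. There are $(v-1)!$ such cycles, and each subgroup arises from
$(v-1)!$ tuples.
\end{proof}

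\subsection{The computation of algebraic extensions}

The algorithm of \cite[Proposition 3.9]{MVW} runs through all the
congruences of $\Gamma_A(H)$, and its authors point out that it is not
efficient. In view of Theorem~\ref{main}, the most one could hope for is
a running time polynomial in the sizes of the input and the output
together.

\begin{thm}\label{NP}
It is $\mathsf{NP}$-complete to decide whether a finitely generated
subgroup $H$ of $F=F(a,b)$ has an algebraic extension other than $H$ and
$F$. Consequently, $\AE(H)$ cannot be listed in output-polynomial time
unless $\mathsf P=\mathsf{NP}$.
\end{thm}

\begin{proof}
Every $K\ge H$ has a free factor that is algebraic over $H$
\cite[Theorem 3.16]{MVW}. So the answer is positive if and only if some
quotient of $\Gamma_A(H)$ represents a subgroup $K\ne F$ of which $H$ is
not a free factor. The free factor problem is solvable in time polynomial
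in the size of the input and in the ambient rank \cite{RVW}. Hence our
problem is in $\mathsf{NP}$.

We reduce from \textsc{Exact Cover} \cite{Ka}: given non-empty subsets
$S_1,\ldots,S_t$ of $S_0=\{1,\ldots,g\}$, where $g\ge2$, do some of them
partition $S_0$? For $0\le i\le t$, let $G_i$ be a directed cycle whose
edges are labeled bijectively by $S_i$. A pair of distinct edges of
$G=\bigsqcup G_i$ is \emph{allowed} if they have the same label and one
of them lies in $G_0$. The other pairs are \emph{forbidden}, and we
number them from 1 to $f$.

For each vertex $v$ of $G$, take an $a$-labeled path with vertices
$(v,1),\ldots,(v,(f+1)g)$. For each edge from $v$ to $v'$ with label $x$,
add a $b$-edge from $(v,x)$ to $(v',x)$. Whenever this edge belongs to
the $i$-th forbidden pair, add also a $b$-edge from $(v,x+ig)$ to a new
marked vertex. Add one more $b$-edge between two new marked vertices.
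Place all the marked vertices on an $a$-labeled cycle $Z$ of prime
length, so that each arc between consecutive marked vertices has more
edges than there are $a$-edges outside $Z$. After trimming the hanging
paths, we get the Stallings graph $\Gamma$ of a subgroup $H$, in
polynomial time. Each $G_i$ gives a cycle $\tilde G_i$ in $\Gamma$.

Suppose that there is an exact cover. Identify, position by position, the
$a$-paths of all the vertices of $G_0$ and of the chosen $G_i$. Their
$b$-edges at positions at most $g$ become loops, which we fold. No other
folding occurs, because two edges of these cycles with the same label
form an allowed pair. So $Z$ stays embedded, and we get a subgroup
$K\ne F$. The homology class of $\tilde G_0$ minus the chosen
$\tilde G_i$ is non-zero in $H$ and vanishes in $K$. Hence $H$ is not a
free factor of $K$.

Conversely, let $\theta$ be the congruence of an algebraic extension
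other than $H$ and $F$. It is injective on $Z$, since otherwise $Z$
collapses to one vertex with an $a$-loop and a $b$-loop. So every arc of
$Z$ has an edge without a partner. The double core therefore contains no
edge of $Z$, and no $b$-edge meeting $Z$. Hence it is a union of cycles
$\tilde G_i$, and it is non-empty by Lemma~\ref{core}. The $b$-edges of
the $i$-th forbidden pair are not partners, as reading $a^{ig}b$ from
their origins leads to distinct vertices of $Z$. Thus the double core
contains $\tilde G_0$, and each $b$-edge of $\tilde G_0$ has exactly one
partner in it. Every other $b$-edge of the double core is a partner of
the edge of $\tilde G_0$ with the same label in $G$. So the other cycles
of the double core give an exact cover.

Finally, an output-polynomial algorithm would solve the problem in
polynomial time. It would suffice to run it for the time allowed for an
output contained in $\{H,F\}$.
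\end{proof}

\section{Some open questions}\label{sec open}

\begin{itemize}
\item[(1)] Theorem~\ref{main} does not give the exact value of
$\alpha_r(n)$. Which graphs achieve it when $n$ is large? By
Proposition~\ref{stability}, they have $O(\log n)$ defects.

\item[(2)] The two bounds in Theorem~\ref{length} differ by a
subexponential factor. Is there an asymptotic formula here too, and is it
the same for cyclic subgroups as for all subgroups?

\item[(3)] Our extremal examples are highly regular. How many algebraic
extensions does the subgroup generated by a random word of length $l$
have?

\item[(4)] The subgroups in the proof of Theorem~\ref{NP} have large
rank. Can $\AE(H)$ be listed in output-polynomial time when $H$ is
cyclic?
\end{itemize}

\end{document}
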